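\documentclass[12pt,prd,aps,amssymb,amsmath,tightenlines,a4paper]{revtex4}
\def\half{{\textstyle\frac{1}{2}}}
\def\vf{\varphi}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\begin{document}

\title{Dual $\cal PT$-Symmetric Quantum Field Theories Beyond the Exceptional Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\cal PT$-symmetric Thirring model with mass term $m_1+m_2\gamma_5$ and its Sine-Gordon dual are known to have an exact $\cal C$ operator when $m_1^2>m_2^2$. Here the region $m_2^2\geq m_1^2$ is treated nonperturbatively, on a circle and for all Sine-Gordon couplings $0<\lambda^2<4\pi$. It is proved that the phase of unbroken $\cal PT$ symmetry extends past $m_2^2=m_1^2$ if and only if $\lambda^2/4\pi$ is a reduced fraction $p/q$ with $p$ and $q$ odd (Thirring) or with $q$ even (Sine-Gordon). At these couplings a closed formula for $\cal C$ is obtained, and the symmetry-breaking threshold is shown to be of order $1/q$. For a pure $\gamma_5$ mass the $\cal C$ operator is bounded. At every other coupling there are infinitely many complex eigenvalues whenever $m_2^2>m_1^2$, and their asymptotic form is calculated.
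\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

A Hamiltonian $H$ need not be Hermitian in order to have a real spectrum. Many examples are known in which $H$ commutes instead with the product $\cal PT$ of parity and time reversal \cite{BB}. The $\cal PT$ symmetry is called {\it unbroken} when every eigenvalue is real. To obtain a unitary theory one also needs a linear operator $\cal C$ that satisfies \cite{BBJ}
\beq
{\cal C}^2=1,\qquad[{\cal C},{\cal PT}]=0,\qquad[{\cal C},H]=0,
\label{eC}
\eeq
and for which the metric $\eta={\cal PC}=e^{-Q}$ is positive. The operator $h=e^{-Q/2}He^{Q/2}$ is then Hermitian \cite{AM}. This equivalence can be singular even in quantum mechanics: the $ix^3$ oscillator has no bounded metric with a bounded inverse \cite{SK}.

Few interacting field theories have an exactly known $\cal C$ operator. In Ref.~\cite{BJR} Bender, Jones, and Rivers found one for the two-dimensional Thirring model
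\beq
{\cal H}=\bar\psi(-i\gamma^1\partial_x+m_1+m_2\gamma_5)\psi-\half g(\bar\psi\gamma^\mu\psi)(\bar\psi\gamma_\mu\psi)
\label{eT}
\eeq
and for the dual \cite{Col} Sine-Gordon model
\beq
{\cal H}=\half\pi^2+\half(\partial_x\vf)^2-\Lambda:\!(m_1\cos\lambda\vf+im_2\sin\lambda\vf)\!:\,.
\label{eSG}
\eeq
Here $m_1$ and $m_2$ are real, and the real constant $\Lambda$ depends on the normal-ordering prescription. The mass term has scaling dimension
\beq
\Delta=\lambda^2/4\pi=(1-g/\pi)^{-1}.
\eeq
Their $\cal C$ operator comes from an imaginary chiral rotation that removes $m_2$. Such a rotation preserves $m_1^2-m_2^2$, so it can make $H$ Hermitian only when $m_1^2>m_2^2$.

The region $m_2^2>m_1^2$ has been approached in other ways. In Refs.~\cite{FSZ,SS} integrability is used to study the ground state and the scattering theory of the model with an imaginary mass. In Ref.~\cite{AFU} the region is identified as the broken phase and is analyzed with the perturbative renormalization group and with numerical work on a spin chain. Correlation functions are examined in Ref.~\cite{DM}. To our knowledge it has not been determined whether the whole spectrum of the interacting continuum theory can be real in this region, and no $\cal C$ operator has been found for it there.

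The free theory suggests that the question should be asked in a finite volume. For $g=0$ and antiperiodic fermions on a circle of length $L$, the one-particle energies are $(k^2+m_1^2-m_2^2)^{1/2}$ with $|k|\geq\pi/L$. They remain real until $m_2^2-m_1^2$ reaches $\pi^2/L^2$.

In this paper we settle the question for the interacting models on a circle with $0<\Delta<1$. This is the entire range in which normal ordering is the only renormalization required. We measure the distance beyond the exceptional point by the dimensionless variable $z$, where
\beq
z^2=b^2(m_2^2-m_1^2),\qquad b\propto L^{2-\Delta},
\label{ez}
\eeq
and $b$ is normalized as in (\ref{eH}). We call the coupling {\it protected} if $\Delta=p/q$ in lowest terms, with
\beq
p~{\rm and}~q~{\rm odd~~(Thirring)},\qquad q~{\rm even~~(Sine\mbox{-}Gordon)}.
\label{eprot}
\eeq
We prove the following statements.

(i) If $\Delta$ is protected and
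\beq
0<|z|<\frac{(1-\Delta)^2}{4q+2},
\label{ereg}
\eeq
then the spectrum is real and $\cal C$ is given exactly by (\ref{eCfull}). When $m_1=0$ the metric and its inverse are bounded.

(ii) If $\Delta$ is not protected, then for every $L$ and every $m_2^2>m_1^2$ there are infinitely many complex-conjugate pairs of eigenvalues. They are given by (\ref{ecomplex}).

(iii) Let $z_c$ be the largest number such that the spectrum is real for all $0<|z|<z_c$. At protected couplings $qz_c$ lies between two positive constants, uniformly for $\Delta$ in any compact subinterval of $(0,1)$.

(iv) On the lines $m_2^2=m_1^2\neq0$ the spectrum is real, but no $\cal C$ operator exists.

The mechanism behind (i) is known in quantum mechanics. In Ref.~\cite{CGS} it is shown that a small bounded odd imaginary potential leaves the spectrum real if the unperturbed levels are uniformly separated and each has a definite parity. For coupled oscillators this leads to a condition on the frequencies that resembles (\ref{eprot}). That theorem cannot be applied here because the mass term is unbounded. Indeed, for $\Delta\geq\half$ the mass term does not even map the vacuum to a normalizable state \cite{JT}. Our main tool is a bound on the mass term that is uniform in the energy. It plays the role of the local form-subordination conditions of Mityagin and Siegl \cite{MS}, and our summation of spectral projections follows the standard method used in that work.

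The plan is as follows. In Sec.~\ref{s2} we define the two models and derive the uniform bound. In Sec.~\ref{s3} we construct $\cal C$ at the protected couplings, and in Sec.~\ref{s4} we find the complex eigenvalues at all other couplings. In Sec.~\ref{s5} we prove (iii) and (iv).

\section{$\cal PT$-Symmetric Thirring and Sine-Gordon Models on a Circle}
\label{s2}

Throughout, $c$ denotes a positive constant that may change from line to line. It depends only on $\Delta$ and can be chosen uniformly on compact subintervals of $(0,1)$.

\subsection{The Bosonized Hamiltonian}

We measure energy and momentum in units of $2\pi/L$, set $\theta=2\pi x/L$, and expand
\beq
\vf=\vf_0+\frac{w\theta}{\lambda}+\frac{i}{\sqrt{4\pi}}\sum_{k\neq0}\frac1k\left(a_ke^{-ik\theta}+\bar a_ke^{ik\theta}\right).
\eeq
The two sets of oscillators commute with each other, and each obeys $[a_k,a_l]=k\delta_{k+l,0}$ and $a_k^\dag=a_{-k}$. Their levels are $N=\sum_{k>0}a_{-k}a_k$ and $\bar N$. The integer $w$ is the soliton or fermion number, and $\nu=\lambda^{-1}\int dx\,\pi(x)$ is half the axial charge. Up to a constant, the massless Hamiltonian and the momentum are
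\beq
H_0=\Delta\nu^2+\frac{w^2}{4\Delta}+N+\bar N,\qquad P=\nu w+N-\bar N.
\eeq

We take the bosonized form as the definition of the Thirring model with antiperiodic fermions. As explained in Ref.~\cite{KM}, the two models then differ in the allowed values of $\nu$:
\beq
\sigma\equiv\nu-\half\tau w\in\mathbb{Z},\qquad\tau=1~{\rm(Thirring)},\quad\tau=0~{\rm(Sine\mbox{-}Gordon)}.
\label{etau}
\eeq

Define operators $Y_j$, which change $N$ by $j$, through
\beq
\sum_{j\in\mathbb{Z}}Y_jt^j=\exp\Big(\sqrt\Delta\sum_{k>0}\frac{a_{-k}t^k}{k}\Big)\exp\Big(-\sqrt\Delta\sum_{k>0}\frac{a_kt^{-k}}{k}\Big),
\label{eY}
\eeq
and define $\bar Y_j$ in the same way. The unitary operator $S=e^{i\lambda\vf_0}$ raises $\nu$ by one. The spatial average of $:\!e^{i\lambda\vf}\!:$ is
\beq
V=S\sum_jY_{j-w}\bar Y_j,
\label{eV}
\eeq
and both (\ref{eT}) and (\ref{eSG}) become
\beq
H=H_0+z_+V+z_-V^\dag,\qquad z_\pm=b(m_1\pm m_2),
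\label{eH}
\eeq
with $b$ real and nonzero. Thus $z^2=-z_+z_-$.

Parity sends $\vf(x)$ to $-\vf(-x)$. It fixes $w$, reverses $\nu$ and $P$, and interchanges $a_k$ with $-\bar a_k$, so that ${\cal P}V{\cal P}=V^\dag$. The operator $\cal PT$ is complex conjugation in the occupation-number basis. In this basis $H_0$, $V$, and $\cal P$ are real matrices.

Both $w$ and $P$ are conserved, and we call a joint eigenspace a {\it sector}. Within a sector,
\beq
K\equiv H_0-P=\Delta\Big(\nu-\frac{w}{2\Delta}\Big)^2+2\bar N.
\label{eK}
\eeq
A sector is a sum of finite-dimensional blocks labeled by $(\nu,\bar N)$, in which $N=\bar N+P-\nu w$.

\subsection{Sum Rules for the Vertex Operator}

Normal ordering the product of (\ref{eY}) with its adjoint gives
\beq
\sum_jY_j^\dag Y_jt^j=(1-t)^{-\Delta}B(t),\qquad\sum_jY_jY_j^\dag t^j=(1-t^{-1})^{-\Delta}B(t).
\label{eOPE}
\eeq
The prefactors are expanded in powers of $t$ and of $t^{-1}$, respectively, and $B(t)=\sum_iB_it^i$ is the level-preserving part of
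$$\exp\Big(\sqrt\Delta\sum_{k>0}a_{-k}\frac{t^k-1}{k}\Big)\exp\Big(\sqrt\Delta\sum_{k>0}a_k\frac{1-t^{-k}}{k}\Big).$$
On each level $B(t)$ is a Laurent polynomial, and $B(e^u)=1+\Delta Nu^2+O(u^3)$. Hence $\sum_iB_i=1$ and $\sum_ii^2B_i=2\Delta N$.

Let $(1-t)^{\Delta-1}=\sum_{k\geq0}f_kt^k$. We multiply the two equations (\ref{eOPE}) by $(1-t)^{\Delta-1}$ and $(1-t^{-1})^{\Delta-1}$, respectively, and compare coefficients:
\beq
F_j\equiv\sum_{k\geq0}f_kY_{j-k}^\dag Y_{j-k}=\sum_{i\leq j}B_i,\qquad G_j\equiv\sum_{k\geq0}f_kY_{j+k}Y_{j+k}^\dag=\sum_{i\geq j}B_i.
\eeq
All of these sums terminate on a given level. We obtain the two sum rules
\beq
F_j+G_{j+1}=1,\qquad\sum_{j\geq1}(2j-1)(G_j+F_{-j})=2\Delta N.
\label{esum}
\eeq
The first is a generalized commutation relation of the kind introduced in Ref.~\cite{LW}. It contains the known bound $\|Y_j\|\leq1$ (see Ref.~\cite{JT} and references therein).

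The coefficients $f_k=\prod_{i=1}^k(1-\Delta/i)$ are positive and decreasing. Because $1-\Delta/i\geq(1-1/i)^\Delta$, they satisfy $f_{l-1}\geq(1-\Delta)l^{-\Delta}$. The first sum rule therefore implies that for any set $I$ of $l$ consecutive integers
\beq
\sum_{j\in I}Y_j^\dag Y_j\leq\frac{l^\Delta}{1-\Delta},\qquad\sum_{j\in I}Y_jY_j^\dag\leq\frac{l^\Delta}{1-\Delta}.
\label{eint}
\eeq
In the second sum rule the coefficient of $Y_lY_l^\dag$ and of $Y_{-l}^\dag Y_{-l}$ is $\sum_{j=1}^l(2j-1)f_{l-j}\geq l^2f_{l-1}$. Thus,
\beq
\sum_{l\geq1}l^{2-\Delta}\left(Y_lY_l^\dag+Y_{-l}^\dag Y_{-l}\right)\leq\frac{2\Delta}{1-\Delta}N.
\label{emom}
\eeq
The same inequalities hold for $\bar Y_j$ and $\bar N$.

\subsection{Uniform Bound on the Mass Term}

Let $E$ be any real number, let $D=1+|H_0-E|$, and let $\Delta<s\leq1$. We claim that
\beq
|\la\Phi|V|\Psi\ra|\leq A_s\|D^{s/2}\Phi\|\,\|D^{s/2}\Psi\|,\qquad A_s=\frac{s}{(1-\Delta)(s-\Delta)}.
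\label{ebound}
\eeq
The essential point is that $A_s$ does not depend on $E$.

It suffices to verify (\ref{ebound}) for states that lie in one sector and have finitely many components $\Phi_{\nu n}$ and $\Psi_{\nu n}$, where $n$ is the value of $\bar N$. From (\ref{eV}),
$$|\la\Phi|V|\Psi\ra|\leq\sum_{\nu,n,n'}\|Y_{n'-n-w}^\dag\Phi_{\nu+1,n'}\|\,\|\bar Y_{n'-n}\Psi_{\nu n}\|.$$
By the Cauchy-Schwarz inequality the square of the right side is at most
\beq
\Big(\sum_{\nu,n,n'}\frac{D_{\nu+1,n'}^s}{D_{\nu n}^s}\|Y_{n'-n-w}^\dag\Phi_{\nu+1,n'}\|^2\Big)\Big(\sum_{\nu,n,n'}\frac{D_{\nu n}^s}{D_{\nu+1,n'}^s}\|\bar Y_{n'-n}\Psi_{\nu n}\|^2\Big).
\label{eCS}
\eeq
In the first factor we write $D_{\nu n}^{-s}=s\int_{D_{\nu n}}^\infty dt\,t^{-s-1}$ and sum over $n$. According to (\ref{eK}), the condition $D_{\nu n}\leq t$ selects at most $t$ consecutive values of $n$. Hence (\ref{eint}) gives
$$\sum_nD_{\nu n}^{-s}\,Y_{n'-n-w}Y_{n'-n-w}^\dag\leq\frac{s}{1-\Delta}\int_1^\infty dt\,t^{\Delta-s-1}=A_s.$$
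The first factor is therefore at most $A_s\|D^{s/2}\Phi\|^2$. Summing over $n'$ in the second factor gives $A_s\|D^{s/2}\Psi\|^2$ in the same way. This proves (\ref{ebound}).

With $E=0$ and $s<1$, (\ref{ebound}) shows that the quadratic form $V$ has relative bound zero with respect to $H_0$. Since $H_0$ has compact resolvent, the form sum (\ref{eH}) defines a closed sectorial operator with compact resolvent for all complex $z_\pm$, and this operator is analytic in $z_\pm$ (Ref.~\cite{Kato}, Chaps.~VI and VII). We use this definition of $H$, which involves no cutoff. (For the Euclidean construction of the Hermitian theory in the same range of $\lambda$, see Ref.~\cite{Fr}.)

The chiral rotation of Ref.~\cite{BJR} is
\beq
e^{\chi\nu}H(z_+,z_-)e^{-\chi\nu}=H(e^\chi z_+,e^{-\chi}z_-).
\label{erot}
\eeq
For imaginary $\chi$ this is a unitary equivalence, and the usual analyticity argument \cite{RS} extends it to complex $\chi$. The eigenvalues of the right side are constant along imaginary directions, so they do not depend on $\chi$. The matrix elements of each spectral projection between eigenstates of $\nu$ are multiplied by $e^{\chi(\nu-\nu')}$, first for imaginary $\chi$ and hence for all $\chi$. Consequently $e^{\chi\nu}$ is defined on each generalized eigenspace of $H$ and maps it onto that of the rotated Hamiltonian.

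When $m_2^2>m_1^2$ we can write $z_\pm=\pm ze^{\pm\chi}$ with $z$ real and $\tanh\chi=m_1/m_2$. The problem is thereby reduced to that of a pure $\gamma_5$ mass:
\beq
H_z=H_0+z(V-V^\dag).
\label{eHz}
\eeq

\section{$\cal PT$-Symmetric Models at Protected Couplings}
\label{s3}

\subsection{The $\cal C$ Operator for a Pure $\gamma_5$ Mass}

The operator $J=(-1)^\sigma$ commutes with $H_0$ and anticommutes with $V$. For real $z$,
\beq
JH_zJ={\cal P}H_z{\cal P}=H_{-z}=H_z^\dag.
\label{eJ}
\eeq
Thus $J$ is a metric for $H_z$, but an indefinite one. To correct its sign we use the arithmetic of $\Delta=p/q$. Equations (\ref{etau}) and (\ref{eK}) give
\beq
q(H_0-P-e_w)=p\sigma^2-(q-\tau p)w\sigma+2q\bar N,\qquad e_w=\frac{(1-\tau\Delta)^2w^2}{4\Delta}.
\label{earith}
\eeq
At a protected coupling $p$ is odd and $q-\tau p$ is even. The right side of (\ref{earith}) is then an integer $k$ with the same parity as $\sigma$. Hence, in each sector the levels of $H_0$ lie on the lattice $E_k=P+e_w+k/q$, and $J=(-1)^k$ on the whole of the $k$th level. We will show that
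\beq
\eta=J\Sigma,\qquad\Sigma={\rm sgn}\cos[\pi q(H_z-P-e_w)],
\label{eeta}
\eeq
is a bounded positive metric with a bounded inverse.

We first locate the spectrum. Fix a sector, and allow $z$ to be complex with $|z|<(1-\Delta)^2/(4q+2)$. Since $A_1=(1-\Delta)^{-2}$, we can choose $s<1$ such that $2|z|A_s(2q+1)<1$. Let $\zeta$ be at a distance of at least $1/(2q)$ from every $E_k$. Take $E={\rm Re}\,\zeta$ in (\ref{ebound}), and put
$$R_0=(H_0-\zeta)^{-1},\qquad T=D^sR_0,\qquad W=zD^{-s/2}(V-V^\dag)D^{-s/2}.$$
Then $\|T\|\leq2q+1$ and $\|W\|\leq2|z|A_s$, so $1+TW$ is invertible and
\beq
(H_z-\zeta)^{-1}=R_0-R_0D^{s/2}\,W(1+TW)^{-1}D^{s/2}R_0.
\label{eres}
\eeq
The spectrum of $H_z$ therefore lies in the disjoint open discs of radius $1/(2q)$ centered at the $E_k$. Let $\Pi_k$ be the spectral projection obtained by integrating the resolvent around the $k$th disc. It is analytic in $z$, so it has the same finite rank as its value $\Pi_k^0$ at $z=0$.

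Next we sum the projections. On the boundary of the $k$th disc,
$$\|D^{s/2}R_0\Psi\|^2=\|D^{s/2}R_0^\dag\Psi\|^2\leq32q^2\sum_{k'}(1+|k-k'|)^{s-2}\|\Pi_{k'}^0\Psi\|^2.$$
Because $s<1$, the sum of the right side over $k$ is a finite multiple of $\|\Psi\|^2$. We integrate (\ref{eres}) and apply the Cauchy-Schwarz inequality to the sum over $k$. The result is
\beq
\sum_k|\la\Phi|\Pi_k|\Psi\ra|\leq{\rm const}\,\|\Phi\|\,\|\Psi\|.
\label{eunc}
\eeq
The constant is the same in every sector and is locally uniform in $z$. Thus $\sum_k\Pi_k$ and $\Sigma\equiv\sum_k(-1)^k\Pi_k$ converge weakly. They define bounded operators on the full Hilbert space that are analytic in $z$. Since $\Pi_k\Pi_{k'}=\delta_{kk'}\Pi_k$, the operator $1-\sum_k\Pi_k$ is a projection. It is norm-continuous in $z$ and vanishes at $z=0$, so it vanishes identically. It follows that $\Sigma^2=1$.

Finally, let $z$ be real. By (\ref{eJ}) we have $\Pi_k^\dag=J\Pi_kJ$, so $(-1)^kJ\Pi_k$ is Hermitian. At $z=0$ it equals $\Pi_k^0\geq0$. Its rank is finite and constant, so none of its positive eigenvalues can reach zero and no negative eigenvalue can appear. Therefore $\eta=\sum_k(-1)^kJ\Pi_k$ is nonnegative. It has the bounded inverse $\Sigma J$, so it is strictly positive, and $Q=-\log\eta$ is bounded and Hermitian.

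Because $\Sigma$ commutes with the resolvent of $H_z$, (\ref{eJ}) gives $\eta H_z\eta^{-1}=H_z^\dag$. Hence
\beq
h=e^{-Q/2}H_ze^{Q/2}
\eeq
is self-adjoint. We conclude that the spectrum of $H_z$ is real and that its eigenvectors form a Riesz basis. The cosine in (\ref{eeta}) has the sign $(-1)^k$ on the real diameter of the $k$th disc, so the two expressions for $\Sigma$ agree.

It remains to check (\ref{eC}) for ${\cal C}={\cal P}\eta$. Parity maps the sector $(w,P)$ to $(w,-P)$ and reverses $z$. It multiplies $J$ by $(-1)^{\tau w}$. It multiplies the signs $(-1)^k$ by the same factor, because they are the values of $J$ on the unperturbed levels. Therefore
\beq
{\cal P}\eta(z){\cal P}=\eta(-z)=J\,[J\Sigma(z)J]=\eta(z)^{-1},
\label{eodd}
\eeq
and ${\cal C}^2=1$. Also, ${\cal C}H_z={\cal P}H_z^\dag\eta=H_z{\cal C}$. The matrices $\cal P$, $J$, and $\Pi_k$ are real, so $\cal C$ commutes with $\cal PT$.

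Equation (\ref{eodd}) shows that $Q$ is odd in $z$. Since $\eta$ is analytic and $\eta(0)=1$, the usual formal series $Q=zQ_1+z^3Q_3+\cdots$ converges in operator norm for small $z$.

\subsection{The $\cal C$ Operator for General Masses}

For $m_1\neq0$ we conjugate ${\cal P}\eta$ with the rotation (\ref{erot}) and use ${\cal P}\nu=-\nu{\cal P}$. The exact result, valid throughout the region (\ref{ereg}), is
\beq
{\cal C}=\exp\left[2\nu\tanh^{-1}(m_1/m_2)\right]\,{\cal P}J\;{\rm sgn}\cos[\pi q(H-P-e_w)].
\label{eCfull}
\eeq
This operator acts on the finite linear combinations $e^{\chi\nu}\Psi$ of eigenvectors of $H$, where it satisfies (\ref{eC}). The squared $\cal CPT$ norm of $e^{\chi\nu}\Psi$ is $\la\Psi|\eta|\Psi\ra>0$. On the completion in this norm, $H$ is unitarily equivalent to $h$. This proves (i).

In our notation the result of Ref.~\cite{BJR} is ${\cal C}=\exp[2\nu\tanh^{-1}(m_2/m_1)]{\cal P}$. If it is continued past $m_2^2=m_1^2$, the inverse hyperbolic tangent acquires an imaginary part $\pm\pi/2$. Up to a phase, this reproduces the first three factors of (\ref{eCfull}), which by themselves give an indefinite metric. The last factor restores positivity.

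Integrability has played no part in the construction. Let $V_l$ be the average of $:\!e^{il\lambda\vf}\!:$, with $l$ odd and $l^2\Delta<1$. Then $V_l$ anticommutes with $J$, and the proof of (\ref{ebound}) applies with $l^2\Delta$ in place of $\Delta$ in $A_s$. Thus (\ref{eeta}) is also a bounded positive metric for the multifrequency model $H_0+\sum_lz_l(V_l-V_l^\dag)$, provided that the $z_l$ are real and $\sum_l|z_l|(1-l^2\Delta)^{-2}<1/(4q+2)$.

\section{$\cal PT$-Symmetric Models at Unprotected Couplings}
\label{s4}

We now look for sectors whose two lowest levels are nearly degenerate and have opposite values of $J$. It is convenient to study
\beq
K(\xi)=K+\xi(V+V^\dag).
\eeq
This operator is Hermitian for real $\xi$. By (\ref{erot}), $K(iz)$ is unitarily equivalent to $H_z-P$.

\subsection{Reduction to Two Levels}

Call a pair of positive integers $(w,r)$ {\it admissible} if $r+\tau w$ is odd. Then $\nu_0=(r-1)/2$ is allowed by (\ref{etau}). Suppose that the detuning $\delta=r\Delta-w$ satisfies $|\delta|\leq\Delta/4$, and choose the sector with $P=(\nu_0+1)w+M$, where $M$ is a nonnegative integer. In this sector
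\beq
K=\Delta\Big(\nu-\nu_0-\frac12+\frac{\delta}{2\Delta}\Big)^2+2\bar N,\qquad N=\bar N+M+(\nu_0+1-\nu)w.
\label{esec}
\eeq
The blocks $(\nu_0,0)$ and $(\nu_0+1,0)$ have $|K-\Delta/4|\leq|\delta|$. All other blocks have $K\geq3\Delta/2$. The restriction of $V+V^\dag$ to the two lowest blocks is
\beq
{\cal V}=\left(\begin{array}{cc}0&Y_{-w}^\dag\\Y_{-w}&0\end{array}\right),
\eeq
where $Y_{-w}$ maps level $M+w$ to level $M$.

Write $\|\Psi\|_K=\|(1+K)^{1/2}\Psi\|$, and let $\kappa$ be a number such that
\beq
|\la\Phi|\xi V|\Psi\ra|\leq\kappa\|\Phi\|_K\|\Psi\|_K
\label{ekappa}
\eeq
in this sector. In the disc $|\zeta-\Delta/4|<\Delta/2$ we have $\|(1+K)(K-\zeta)^{-1}\|\leq c$ on the higher blocks. If $\kappa$ is smaller than a constant, the restriction of $K(\xi)-\zeta$ to those blocks can be inverted by a Neumann series. We may then eliminate them by taking a Schur complement. The eigenvalues of $K(\xi)$ in the disc are precisely the solutions of
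\beq
\det\left[\Delta/4-\zeta+\xi{\cal V}+X(\zeta)\right]=0,\qquad\|X(\zeta)\|\leq c(|\delta|+\kappa^2),
\label{eSchur}
\eeq
where the matrix $X$ is analytic in $\zeta$.

\subsection{Complex Eigenvalues at Large Charge}

Take $M=0$. The block $(\nu_0+1,0)$ is then a single state. The matrix $\cal V$ has two simple eigenvalues $\pm v_w$, and its other eigenvalues vanish. From (\ref{eOPE}),
\beq
v_w^2=\la0|Y_{-w}Y_{-w}^\dag|0\ra=\frac{\Gamma(w+\Delta)}{\Gamma(\Delta)\,w!}=\frac{w^{\Delta-1}}{\Gamma(\Delta)}\left[1+O(1/w)\right].
\label{ev}
\eeq
We claim that in this sector (\ref{ekappa}) holds with
\beq
\kappa=c|\xi|w^{(\Delta-1)/2}.
\label{esmall}
\eeq
Thus the sector is weakly coupled at large $w$, however large $\xi$ may be.

To prove (\ref{esmall}), we distribute the factors in (\ref{eV}) so that the barred operator never raises the level:
\beq
|\la\Phi|V|\Psi\ra|\leq\sum_{j\geq0}\|\bar Y_j^\dag\Phi\|\,\|Y_{j-w}\Psi\|+\sum_{j<0}\|Y_{j-w}^\dag\Phi\|\,\|\bar Y_j\Psi\|.
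\label{esplit}
\eeq
By the Cauchy-Schwarz inequality, (\ref{emom}), and $\bar N\leq K$, the first sum is at most
\beq
c\|\Phi\|_K\Big[\sum_j(1+|j|)^{\Delta-2}\|Y_{j-w}\Psi\|^2\Big]^{1/2}.
\label{ebr}
\eeq
Since $\|Y_{j-w}\|\leq1$, the terms with $|j|>w/2$ contribute at most $cw^{\Delta-1}\|\Psi\|^2$ to the bracket. In the remaining terms $l=w-j$ lies between $w/2$ and $3w/2$. By (\ref{emom}), the squared norm of $Y_{-l}$, or of its adjoint, between levels $n$ and $n+l$ is at most $c(n+l)l^{\Delta-2}$. Moreover, (\ref{esec}) with $M=0$ implies that $N\leq cw(1+K)$. Hence both $\|Y_{-l}\Psi\|^2$ and $\|Y_{-l}^\dag\Psi\|^2$ are at most $cw^{\Delta-1}\|\Psi\|_K^2$. The weights in (\ref{ebr}) are summable, so the bracket is at most $cw^{\Delta-1}\|\Psi\|_K^2$. The second sum in (\ref{esplit}) is bounded in the same way with $\Phi$ and $\Psi$ interchanged. This establishes (\ref{esmall}).

Now set $\xi=iz$, and let $\varrho=c(|\delta|+z^2v_w^2)$ be the resulting bound on $\|X\|$. There are positive constants $c_1$ and $c_2$ such that, if
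\beq
c_1|\delta|\leq|z|v_w\leq c_2,
\label{ewin}
\eeq
then (\ref{eSchur}) applies and $2\varrho<|z|v_w/2$. Draw a circle of radius $2\varrho$ about either of the points $\Delta/4\pm i|z|v_w$. On this circle the normal matrix $\Delta/4-\zeta+iz{\cal V}$ has an inverse of norm $1/(2\varrho)$. The determinant in (\ref{eSchur}) therefore has no zero on the circle when $X$ is replaced by $tX$ with $0\leq t\leq1$. By the argument principle it has exactly one zero inside. The circles do not meet the real axis, so $H$ has a pair of complex eigenvalues
\beq
E_\pm=\half(r+1)w+\Delta/4\pm i|z|v_w+O(|\delta|+z^2v_w^2).
\label{epair}
\eeq

We must still find suitable admissible pairs. If $\Delta=p/q$ is not protected, then $q+\tau p$ is odd. Every odd multiple of $(p,q)$ is then admissible and has $\delta=0$. If $\Delta$ is irrational, its continued-fraction convergents $w/r$ satisfy $|\delta|<1/r\leq1/w$. Two consecutive convergents obey
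$$w'(r+\tau w)-w(r'+\tau w')=\pm1,$$
so at least one of them is admissible.

In either case there are admissible pairs with $w\to\infty$ and $|\delta|\leq1/w$. For any fixed $z\neq0$, all but finitely many of them satisfy (\ref{ewin}). We conclude that $H$ has infinitely many pairs of complex eigenvalues,
\beq
E_\pm=\frac{(r+1)w}{2}+\frac\Delta4\pm\frac{i|z|}{\sqrt{\Gamma(\Delta)}}\,w^{(\Delta-1)/2}+O(w^{\Delta-1})\qquad(w\to\infty).
\label{ecomplex}
\eeq
This proves (ii).

Note that no coupling is protected in both models. Whenever one model is in the region (\ref{ereg}), its dual has broken $\cal PT$ symmetry. This is consistent with bosonization. The two models coincide for even $w$, and at these couplings the eigenvalues (\ref{ecomplex}) have odd $w$.

\section{Boundary of the Region of Unbroken $\cal PT$ Symmetry}
\label{s5}

\subsection{The Threshold at Protected Couplings}

Equation (\ref{ereg}) gives the lower bound in (iii). For the upper bound we use three facts about subharmonic functions \cite{Ran}. First, the logarithm of the spectral radius of an analytic family of bounded operators is subharmonic (Vesentini's theorem). Second, a subharmonic function that is bounded above is at most the average of its boundary values with respect to harmonic measure. Third, a subharmonic function on a quadrant that is nonpositive on the boundary and is bounded above by ${\rm const}\,(1+|\xi|)^a$ with $a<2$ is nonpositive throughout (the Phragm\'en-Lindel\"of principle).

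Let $\Delta=p/q$ be protected and lie in a fixed compact subinterval of $(0,1)$. Suppose first that $q$ is large. Every positive solution of $pr-qw=1$ is admissible, because $pr-qw\equiv r+\tau w$ modulo 2, and it has $\delta=1/q$. Fix one such solution.

We can choose $M$ so that $\|{\cal V}\|\geq\half$. To see this, note that the expectation value of (\ref{eY}) at $t=e^{i\theta}$ in a coherent state is $e^{iy(\theta)}$, where $y$ can be any real trigonometric polynomial of zero mean. If $y$ approximates $-w\theta$ in $L^2(-\pi,\pi)$, then $\la Y_{-w}\ra$ approaches 1. Hence $\|Y_{-w}\|=1$, and this norm is the supremum of $\|{\cal V}\|$ over $M$.

By (\ref{ebound}) with $E=P$ and $s=1$, we may take $\kappa=A_1|\xi|$. For small $\xi$, let $\rho(\xi)$ be the largest value of $|\zeta-\Delta/4|$ among the solutions of (\ref{eSchur}). That equation gives
\beq
\rho(\xi)\leq c(1/q+|\xi|).
\label{er1}
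\eeq
These eigenvalues thus stay away from the edge of the disc, their total spectral projection is analytic, and $\log\rho$ is subharmonic. For real $\xi>0$ the variational principle, applied to an eigenvector of $\cal V$ with eigenvalue $-\|{\cal V}\|$, gives
\beq
\rho(\xi)\geq\xi/2-1/q.
\label{er2}
\eeq
For imaginary $\xi$ the matrix $\xi{\cal V}$ is anti-Hermitian. If the eigenvalues are real, we take the real part of the expectation value of the matrix in (\ref{eSchur}) in a null vector and find that
\beq
\rho(\xi)\leq c(1/q+|\xi|^2).
\label{er3}
\eeq

Assume now that $z_c>\xi_0=t/q$, where $t\geq8$ is large and $q\geq t^2$. Consider the half disc $|\xi|\leq\xi_0$, ${\rm Re}\,\xi\geq0$. We use (\ref{er1}) on its arc, (\ref{er3}) on its diameter, and (\ref{er2}) at the point $\xi_0/2$. Let $\omega$ be the harmonic measure of the diameter at this point, which is a positive absolute constant. After division by $\xi_0$ we obtain
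\beq
\frac18\leq c\Big(\frac1t+\frac tq\Big)^\omega\leq c\Big(\frac2t\Big)^\omega.
\eeq
This is false for a sufficiently large constant $t$. Therefore $z_c\leq t/q$ for all $q\geq t^2$.

Only finitely many couplings have $q<t^2$, and for these it is enough to show that $z_c$ is finite. We work in the sector $w=P=0$. For a normalized state $\Psi$ we estimate the terms of (\ref{eV}) with $|j|\leq l$ by (\ref{eint}), and the others by (\ref{esplit}) and (\ref{emom}):
$$|\la\Psi|V|\Psi\ra|\leq cl^\Delta+cl^{(\Delta-1)/2}\la\Psi|K|\Psi\ra^{1/2}.$$
Choosing $l$ to be the integer part of $1+|\xi|$, we get, for $0<\beta<1$,
\beq
|\xi\la\Psi|V+V^\dag|\Psi\ra|\leq\frac\beta4\la\Psi|K|\Psi\ra+\frac c\beta(1+|\xi|)^{1+\Delta}.
\label{egrow}
\eeq
Let $u_\beta(\xi)$ be the maximum of $|{\rm Im}\,E|-\beta\,{\rm Re}\,E$ over the eigenvalues $E$ of $K(\xi)$. By (\ref{egrow}), only finitely many eigenvalues compete for the maximum near any given $\xi$. Vesentini's theorem, applied to $e^{(\pm i-\beta)K(\xi)}$ on their spectral subspace, shows that $u_\beta$ is subharmonic. Equation (\ref{egrow}) also shows that $u_\beta\leq(c/\beta)(1+|\xi|)^{1+\Delta}$ and that ${\rm Re}\,E\geq-c(1+|\xi|)^{1+\Delta}$.

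If $z_c$ were infinite, the spectrum would be real on both axes of the $\xi$ plane. On the boundary of the first quadrant we would then have
$$u_\beta(\xi)\leq\beta c\left\{1+{\rm Re}\left[(e^{-i\pi/4}\xi)^{1+\Delta}\right]\right\}.$$
The right side is harmonic and $1+\Delta<2$, so the inequality would hold inside the quadrant. Letting $\beta\to0$, we would find that every eigenvalue is real there. However, the lowest eigenvalue is simple at $\xi=0$. By second-order perturbation theory it is a strictly negative multiple of $\xi^2$, up to higher orders, so it is not real for small $\xi$ with $\arg\xi=\pi/4$. This contradiction completes the proof of (iii).

For large $q$ we can also show that the symmetry stays broken at all larger $z$. The solutions of $pr-qw=1$ with $w\geq p$ begin below $2p$ and are spaced by $p$. The numbers $v_w$ therefore tend to zero from a value of order $q^{(\Delta-1)/2}$, and successive ones have bounded ratios. If $q$ is large and $|z|\geq cq^{-(1+\Delta)/2}$, one of them satisfies (\ref{ewin}) with $\delta=1/q$. Thus, for fixed $z\neq0$, the spectrum is real for at most finitely many $\Delta$ in any compact subinterval of $(0,1)$.

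\subsection{The Exceptional Lines}

Let $m_1=m_2\neq0$, so that $H=H_0+z_+V$. (The case $m_1=-m_2$ follows by parity.) Letting $\chi\to-\infty$ in (\ref{erot}) shows that $H$ has the same real eigenvalues as $H_0$. Jordan blocks are familiar at this threshold in the analogous optical lattice \cite{Jones}, and they are expected in the field theory \cite{AFU} and in the related imaginary Liouville theory \cite{XX}. We exhibit one for every $0<\Delta<1$.

Let $|\pm\ra$ be the states with $\nu=\pm1$ and $w=N=\bar N=0$. Only the second-order term of the resolvent expansion connects them. Since $\la0|Y_{-n}Y_n|0\ra=(-1)^n\binom{\Delta}{n}$, we have
\beq
\la+|(H-\zeta)^{-1}|-\ra=\frac{z_+^2}{(\Delta-\zeta)^2}\sum_{n\geq0}\binom{\Delta}{n}^2\frac{1}{2n-\zeta},
\eeq
first for large negative $\zeta$ and then by analytic continuation. At $\zeta=\Delta$ the $n=0$ term of the sum is $-1/\Delta<-1$. The other terms are positive and add up to less than $\sum_{n\geq1}|\binom{\Delta}{n}|=1$. The resolvent thus has a double pole, and $H$ has a Jordan block. No positive inner product can make a Jordan block Hermitian, which proves (iv).

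The region (\ref{ereg}) is a finite-volume effect: by (\ref{ez}), its width in $m_2^2-m_1^2$ shrinks like $L^{2\Delta-4}$. We have not determined whether $h$ is local, or whether the neutral sector $w=0$ already contains complex eigenvalues for every $z\neq0$ at irrational $\Delta$. The repulsive range $\Delta>1$ is also open. There the splitting (\ref{ev}) grows with $w$, which suggests that no coupling in that range retains an unbroken phase beyond the exceptional point.

\begin{thebibliography}{99}
\bibitem{BB} C.~M.~Bender and S.~Boettcher, Phys.\ Rev.\ Lett.\ {\bf 80}, 5243 (1998).
\bibitem{BBJ} C.~M.~Bender, D.~C.~Brody, and H.~F.~Jones, Phys.\ Rev.\ Lett.\ {\bf 89}, 270401 (2002).
\bibitem{AM} A.~Mostafazadeh, J.\ Math.\ Phys.\ {\bf 43}, 205 (2002); J.\ Phys.\ A {\bf 36}, 7081 (2003).
\bibitem{SK} P.~Siegl and D.~Krej\v{c}i\v{r}\'{\i}k, Phys.\ Rev.\ D {\bf 86}, 121702(R) (2012).
\bibitem{BJR} C.~M.~Bender, H.~F.~Jones, and R.~J.~Rivers, Phys.\ Lett.\ B {\bf 625}, 333 (2005), hep-th/0508105.
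\bibitem{Col} S.~Coleman, Phys.\ Rev.\ D {\bf 11}, 2088 (1975).
\bibitem{FSZ} P.~Fendley, H.~Saleur, and Al.~B.~Zamolodchikov, ``Massless flows I, II,'' hep-th/9304050 and hep-th/9304051.
\bibitem{SS} H.~Saleur and S.~Skorik, ``Solution of the Thirring model with imaginary mass and massless scattering,'' hep-th/9403022.
\bibitem{AFU} Y.~Ashida, S.~Furukawa, and M.~Ueda, Nat.\ Commun.\ {\bf 8}, 15791 (2017), arXiv:1611.00396.
\bibitem{DM} B.~D\'ora and C.~P.~Moca, ``Universality and decay at an interacting exceptional point,'' arXiv:2612.24014.
\bibitem{CGS} E.~Caliceti, S.~Graffi, and J.~Sj\"ostrand, J.\ Phys.\ A {\bf 40}, 10155 (2007), arXiv:0705.4218.
\bibitem{JT} C.~D.~J\"akel and Y.~Tanimoto, ``Towards integrable perturbation of 2d CFT on de Sitter space,'' arXiv:2301.12468.
\bibitem{MS} B.~Mityagin and P.~Siegl, ``Local form-subordination condition and Riesz basisness of root systems,'' arXiv:1608.00224; ``Riesz property in the case of multiple eigenvalues,'' arXiv:2605.04659.
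\bibitem{KM} T.~R.~Klassen and E.~Melzer, ``Sine-Gordon $\neq$ massive Thirring, and related heresies,'' hep-th/9206114.
\bibitem{LW} J.~Lepowsky and R.~L.~Wilson, Invent.\ Math.\ {\bf 77}, 199 (1984).
\bibitem{Kato} T.~Kato, {\it Perturbation Theory for Linear Operators}, 2nd ed.\ (Springer, Berlin, 1976).
\bibitem{Fr} J.~Fr\"ohlich, Commun.\ Math.\ Phys.\ {\bf 47}, 233 (1976).
\bibitem{RS} M.~Reed and B.~Simon, {\it Methods of Modern Mathematical Physics IV} (Academic, New York, 1978), Secs.~XIII.10 and XIII.11.
\bibitem{Ran} T.~Ransford, {\it Potential Theory in the Complex Plane} (Cambridge University Press, Cambridge, 1995).
\bibitem{Jones} H.~F.~Jones, ``Perturbation theory for PT-symmetric sinusoidal optical lattices at the symmetry-breaking threshold,'' arXiv:1106.1855.
\bibitem{XX} Y.~Xiao and Y.~Xie, ``Segal's semigroup, Virasoro structure, and Ward identities in compactified imaginary Liouville theory,'' arXiv:2610.22170.
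\end{thebibliography}
\end{document}
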